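\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\est}{\varnothing}
\newcommand{\seq}{\subseteq}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{primetheorem}{Theorem}

\title[A test vector for the largest eigenvalue]%
  {A test vector for the largest eigenvalue \\ and the bi-average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
We give a short proof of Lev's theorem that every graph $G$ on the vertex set
$V$ satisfies
  $$ \textstyle \M(G) \le \lmax(G) \le \big(\frac14\log|V|+1\big)\,\M(G), $$
where $\M(G)$ is the maximum of $e(X,Y)/\sqrt{|X||Y|}$ over all non-empty
$X,Y\seq V$. The proof consists of multiplying the eigenvalue equation by one
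fixed vector.

We also recover Lev's refinements, and replace his tensor power example with
an elementary one in which $\lmax(G)>0.16\,\M(G)\log|V|$. Thus, contrary to
what was conjectured, the logarithmic order of the upper bound is best
possible.
\end{abstract}

\maketitle

\section{Background and results: arbitrary graphs}

Let $G$ be a simple graph with the vertex set $V$, maximum degree
$\Delta(G)$, and largest adjacency eigenvalue $\lmax(G)$. For $X,Y\seq V$, let
$e(X,Y)$ count the pairs $(u,v)\in X\times Y$ with $u$ adjacent to $v$. The
maximum bi-average degree of $G$ is
  $$ \M(G) := \max_{\est\ne X,Y\seq V} \frac{e(X,Y)}{\sqrt{|X||Y|}}. $$
All logarithms below are natural, and $\|\cdot\|$ is the Euclidean norm or the
corresponding operator norm.

This notion of density goes back to Kannan and Vinay \cite{KV}. That it
determines the norm of a matrix up to a logarithmic factor is known from the
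work of Bollob\'as and Nikiforov \cite{BN}, Bilu and Linial \cite{BL},
Nikiforov \cite{N}, and Lev \cite{L2}; these four papers allow entries of
either sign, and their constants are large or unspecified. Our subject is the
following precise estimate for graphs.

\begin{theorem}[Lev \cite{L1}]\label{t:main}
Every graph $G$ on the vertex set $V$ satisfies
  $$ \textstyle \M(G) \le \lmax(G) \le \big(\frac14\log|V|+1\big)\,\M(G). $$
\end{theorem}

The lower bound is immediate: if $A$ is the adjacency matrix, then
$\|A\|=\lmax(G)$, whence $e(X,Y)=1_X^tA1_Y\le\lmax(G)\sqrt{|X||Y|}$. It is an
equality for regular graphs (take $X=Y=V$) and for bi-regular bipartite graphs
(take the two partite sets). From now on we discuss upper bounds only.

The proof in \cite{L1} passes to the bipartite double cover, shows that this
preserves $\M(G)$, and then applies twice a rounding lemma, which finds a
$(0,1)$-vector correlated with a given non-negative vector. We do without all
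these steps. Instead, we sort a Perron eigenvector and take the inner product
of the eigenvalue equation with the vector whose $k$th coordinate is
$\sqrt k-\sqrt{k-1}$. The eigenvector cancels, and what remains is the
theorem. Section~\ref{s:main} contains the whole argument, which uses neither
the symmetry of $A$ nor even the Cauchy--Schwarz inequality.

The ingredients are not new. The numbers $\sqrt k-\sqrt{k-1}$, and the bound
for the sum of their squares, occur inside the proof of the rounding lemma
\cite[Lemma~2]{L1}. Splitting a vector into its level sets is standard, as in
the theory of Lorentz spaces, and testing an eigenvalue equation against a
positive vector is the classical device of Collatz and Wielandt. The
simplification comes from noticing that these numbers decrease, so that they
can themselves serve as the test vector.

A little more work gives the two refinements of Theorem~\ref{t:main} found in
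\cite{L1}, with smaller constants. The first of them is meant for sparse
graphs.

\begin{theorem}\label{t:sparse}
Every graph $G$ on the vertex set $V$ with at least one edge satisfies
  $$ \textstyle \lmax(G) \le
     \sqrt{\big(\frac12\log\Delta(G)+1\big)\big(\frac14\log|V|+1\big)}\,\M(G). $$
\end{theorem}

The second involves a parameter $\rho$, also from \cite{L1}. Arrange a
non-zero sequence $d$ of non-negative numbers as $d_1\ge\dotsb\ge d_n$, and
take the least $k$ for which $d_1^2+\dotsb+d_k^2\ge\frac12\|d\|^2$. Then
$d_k>0$, and we put $\rho(d):=d_1/d_k$. For the zero sequence we put
$\rho(d):=1$. We write $d_Y(u)$ for the number of neighbors of a vertex $u$ in
a set $Y$.

\begin{theorem}\label{t:smooth}
Let $G$ be a graph on the vertex set $V$, and let $K$ be the largest value of
$\rho((d_Y(u))_{u\in V})$ over all non-empty $Y\seq V$. Then
  $$ \textstyle \lmax(G) \le
                  \sqrt{(\log K+2)\big(\frac14\log|V|+1\big)}\,\M(G). $$
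\end{theorem}

In \cite{L1}, the first factors under the square roots are $\log\Delta(G)+1$
and $8\log K+8$, respectively.

It was conjectured in \cite{L1} that the logarithm in Theorem~\ref{t:main} can
be improved. In the other direction, that paper constructs graphs of order $n$
with $\lmax(G)/\M(G)\gg(\log n/\log\log n)^{1/8}$, and asks for a simpler
construction. In \cite{L2} the ratio is raised to the order $\sqrt{\log n}$.
Both examples are tensor powers, and both require delicate estimates of
binomial sums. A direct count, given in Section~\ref{s:example}, yields the
true order of growth.

\begin{theorem}\label{t:example}
There are bipartite graphs $G$ of arbitrarily large order $n$ with
  $$ \lmax(G) > \frac{\log n}{9\log 2}\,\M(G) > 0.16\,\M(G)\log n. $$
\end{theorem}

\section{Background and results: bipartite graphs}

For bipartite graphs, \cite{L1} gives versions of
Theorems~\ref{t:main}--\ref{t:smooth} in which each partite set contributes
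its own factor. We recover these too, with the same gain in the constants. In
the next three statements, $G$ is a bipartite graph with the partite sets $U$
and $W$ and at least one edge.

\renewcommand{\theprimetheorem}{\ref{t:main}$'$}
\begin{primetheorem}\label{p:main}
We have
  $$ \textstyle \lmax(G) \le
     \sqrt{\big(\frac14\log|U|+1\big)\big(\frac14\log|W|+1\big)}\,\M(G). $$
\end{primetheorem}

\renewcommand{\theprimetheorem}{\ref{t:sparse}$'$}
\begin{primetheorem}\label{p:sparse}
If $\Delta_U$ is the largest degree occurring in $U$, then
  $$ \textstyle \lmax(G) \le
     \sqrt{\big(\frac12\log\Delta_U+1\big)\big(\frac14\log|W|+1\big)}\,\M(G). $$
\end{primetheorem}

\renewcommand{\theprimetheorem}{\ref{t:smooth}$'$}
\begin{primetheorem}\label{p:smooth}
If $K$ is the largest value of $\rho((d_Y(u))_{u\in U})$ over all non-empty
$Y\seq W$, then
  $$ \textstyle \lmax(G) \le
                  \sqrt{(\log K+2)\big(\frac14\log|W|+1\big)}\,\M(G). $$
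\end{primetheorem}

We prove Theorem~\ref{t:main} in the next section; nothing that follows it is
needed for that proof. In Section~\ref{s:refinements} we derive the
refinements with the help of one lemma, which is proved in
Section~\ref{s:lemma}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Write $n:=|V|$, and let $w_k:=\sqrt k-\sqrt{k-1}=1/(\sqrt k+\sqrt{k-1})$. Call
a vector \emph{monotone} if its coordinates are non-negative and
non-increasing; thus, $w:=(w_1,\dotsc,w_n)$ is monotone. By the
Perron--Frobenius theorem, the adjacency matrix $A$ has a non-negative
eigenvector $x$ belonging to $\lmax(G)$. Label the vertices $1,\dotsc,n$ so
that $x$ is monotone, too.

For all monotone $y,z\in\R^n$ we have
\begin{equation}\label{e:compare}
  y^tAz \le \M(G)\,\<w,y\>\<w,z\>.
\end{equation}
Indeed, let $\chi_k$ be the characteristic vector of $\{1,\dotsc,k\}$, so that
$\<w,\chi_k\>=\sqrt k$. For $y=\chi_k$ and $z=\chi_l$, inequality
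\eqref{e:compare} holds by the definition of $\M(G)$. The general case follows
since both sides are bilinear, and every monotone $y$ is the non-negative
combination $\sum_k(y_k-y_{k+1})\chi_k$, where $y_{n+1}:=0$.

Taking $y=w$ and $z=x$ gives
  $$ \lmax(G)\,\<w,x\> = w^tAx \le \M(G)\,\|w\|^2\,\<w,x\>. $$
As $\<w,x\>>0$, we get $\lmax(G)\le\M(G)\,\|w\|^2$. Finally, $w_1=1$, and for
$k\ge2$,
  $$ w_k^2 = \frac{\sqrt k-\sqrt{k-1}}{\sqrt k+\sqrt{k-1}}
       = \tanh\Big(\frac14\log\frac k{k-1}\Big) \le \frac14\log\frac k{k-1}. $$
These bounds telescope to
\begin{equation}\label{e:norm}
  \textstyle \|w\|^2 \le \frac14\log n+1,
\end{equation}
and the theorem follows. \qed

\medskip
We remark that the argument bounds the Perron root of any non-negative square
matrix $A$, with $e(X,Y)$ read as $1_X^tA1_Y$. In this generality the factor
$\|w\|^2$ is exact, since for $A=ww^t$ the Perron root is $\|w\|^2$ and the
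analogue of $\M(G)$ is $1$. This explains the choice of $w$.

\section{An auxiliary lemma and deduction of the refinements}%
  \label{s:refinements}

We treat the primed and unprimed theorems together. For the former, let $B$ be
the biadjacency matrix of $G$, with rows indexed by $U$ and columns by $W$.
For the latter, let $U=W:=V$, $\Delta_U:=\Delta(G)$, and $B:=A$. In either case
$\|B\|=\lmax(G)$, so there are unit vectors $y\in\R^U$ and $z\in\R^W$ with
$y^tBz=\lmax(G)$. Passing to absolute values and ordering the rows and the
columns of $B$ separately, we can assume that $y$ and $z$ are monotone. In an
inner product with $w$, the length of $w$ is understood to match that of the
other factor.

\begin{proof}[Proof of Theorem \ref{p:main}]
The proof of \eqref{e:compare} applies to $B$ without change, and gives
$\lmax(G)\le\M(G)\,\<w,y\>\<w,z\>$. Now estimate both inner products by the
Cauchy--Schwarz inequality and \eqref{e:norm}.
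\end{proof}

The remaining refinements use the following lemma. It takes the place of
\cite[Lemmas~3 and~4]{L1}; see also \cite[Lemma~2]{L2}.

\begin{lemma}\label{l:degrees}
Let $X\seq U$, $Y\seq W$, and $0<a\le b$. If $a\le d_Y(u)\le b$ for every
$u\in X$, then
  $$ \sum_{u\in X} d_Y(u)^2 \le \Big(\frac12\log\frac ba+1\Big)\,\M(G)^2\,|Y|. $$
\end{lemma}

\begin{proof}[Proof of Theorems \ref{t:sparse}, \ref{t:smooth},
  \ref{p:sparse}, and \ref{p:smooth}]
Write $d_Y:=(d_Y(u))_{u\in U}=B1_Y$, and let $D$ be the maximum of
$\|d_Y\|/\sqrt{|Y|}$ over all non-empty $Y\seq W$. Expanding
$z=\sum_k c_k\chi_k$ with $c_k\ge0$, we get
  $$ \lmax(G) \le \|Bz\| \le D\sum_k c_k\sqrt k = D\,\<w,z\>
                               \le D\,\sqrt{\tfrac14\log|W|+1}. $$
It remains to estimate $D$, so fix $Y$ with $d_Y\ne0$.

For Theorems~\ref{t:sparse} and~\ref{p:sparse}, apply Lemma~\ref{l:degrees}
with $X$ the support of $d_Y$, $a=1$, and $b=\Delta_U$. This gives
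$D^2\le(\frac12\log\Delta_U+1)\,\M(G)^2$.

For Theorems~\ref{t:smooth} and~\ref{p:smooth}, let $X$ index the $k$ largest
coordinates of $d_Y$, with $k$ as in the definition of $\rho(d_Y)$. These
coordinates carry at least half of $\|d_Y\|^2$, and the lemma applies with
$b/a=\rho(d_Y)\le K$. This gives $D^2\le(\log K+2)\,\M(G)^2$.
\end{proof}

\section{Proof of Lemma \ref{l:degrees}}\label{s:lemma}

Denote the sum in question by $S$, and let $X_t:=\{u\in X\colon d_Y(u)>t\}$;
thus, $X_t=X$ for $t<a$. Counting the contribution of each vertex, we obtain
two expressions for $S$:
  $$ S = \int_0^b e(X_t,Y)\,dt = a^2|X| + \int_a^b 2t\,|X_t|\,dt. $$
Using the first of them, and then the Cauchy--Schwarz inequality along with
the second, we get
\begin{align*}
  S &\le \M(G)\sqrt{|Y|}\,\Big(a\sqrt{|X|}+\int_a^b\sqrt{|X_t|}\,dt\Big) \\
    &\le \M(G)\sqrt{|Y|}\,\sqrt S\,\Big(1+\int_a^b\frac{dt}{2t}\Big)^{1/2},
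\end{align*}
which is equivalent to the assertion. \qed

\section{Graphs with $\lmax(G)\gg\M(G)\log|V|$}\label{s:example}

For weighted matrices, the logarithm is known to be necessary because of the
matrix $(1/\sqrt{ij})$; this example appears in \cite{BN} and \cite{BL},
which also give regular graphs exhibiting a logarithmic gap for the
\emph{second} eigenvalue. Our graphs imitate the same matrix: they have an
eigenvector whose $k$th largest coordinate is of order $1/\sqrt k$, up to
scaling, over a long range of $k$.

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $N:=2^m$ with an integer $m\ge1$, and fix disjoint sets $P$ and $Q$ of $N$
\emph{points} each. For every $\ell\in\{1,2,4,\dotsc,N\}$, partition each of
$P$ and $Q$ into parts of size $\ell$, and take $N/\ell$ distinguishable
copies of each part. We call these copies \emph{blocks}. Thus, every point
lies in exactly $N/\ell$ blocks of size $\ell$.

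The vertices of $G$ are the pairs $(I,b)$ in which the block $I$ comes from
one of the sets $P,Q$, and the point $b$ from the other. We join $(I,b)$ and
$(J,a)$ whenever
  $$ a\in I \quad\text{and}\quad b\in J. $$
The blocks of adjacent vertices come from different sets, so $G$ is simple and
bipartite. Its order is
  $$ n = 2N\sum_\ell (N/\ell)^2 < 8^{m+1}. $$

Give each vertex $(I,b)$ the weight $|I|$. The total weight of its neighbors
is then
  $$ \sum_{a\in I}\,\sum_{J\ni b}|J| = |I|\sum_\ell\frac N\ell\cdot\ell
                                                          = (m+1)N\,|I|. $$
The weights therefore form an eigenvector, and $\lmax(G)\ge(m+1)N$.

To estimate $\M(G)$, given a set $X$ of vertices and points $a$ and $b$, let
$f_X(a,b)$ be the number of blocks $I\ni a$ with $(I,b)\in X$. By the
definition of adjacency,
\begin{equation}\label{e:edges}
  e(X,Y) = \sum_{a,b} f_X(a,b)\,f_Y(b,a).
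\end{equation}
The sum $\sum_{a,b}f_X(a,b)^2$ counts the quadruples $(a,b,I,I')$ with
$a\in I\cap I'$ and $(I,b),(I',b)\in X$. Fix $(I,b)\in X$, and write
$\ell:=|I|$. There are $\ell$ choices for $a$, and each of them lies in
$N/\ell$ blocks of size $\ell$, and in
$N/(2\ell)+N/(4\ell)+\dotsb<N/\ell$ larger blocks. Hence, at most $N|X|$
quadruples have $|I'|=|I|$, and at most $N|X|$ have $|I'|>|I|$. By symmetry,
at most $N|X|$ have $|I'|<|I|$. Consequently,
  $$ \sum_{a,b} f_X(a,b)^2 \le 3N|X|, $$
and likewise for $Y$. Applying the Cauchy--Schwarz inequality to
\eqref{e:edges}, we conclude that $\M(G)\le3N$, and therefore
  $$ \frac{\lmax(G)}{\M(G)} \ge \frac{m+1}3 > \frac{\log n}{9\log2}. \qedhere $$
\end{proof}

\end{document}
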